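\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}

\begin{document}
\title{\bf Inhomogeneous random graphs, connectivity, and universal limit laws for the number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the number of components of a finite random graph whose edges appear independently, with arbitrary probabilities. We show that $K-1$ is approximately Poisson as soon as every two vertices are likely to lie in the same component. The error bound does not depend on the number of vertices or on any other feature of the graph. In particular, the probability of connectivity is close to $\exp(1-\E K)$. Under no assumptions at all, we determine the variance of $K$ up to absolute constants, and show that $K$ is asymptotically normal if and only if its variance diverges. When $\E K$ is bounded, the graph can be replaced by one of bounded order with nearly the same law for $K$ and nearly the same connection probabilities. The proofs use a scheme that reveals the least influential edges first, and a three-point inequality for percolation.
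\end{abstract}

\section{Introduction}

An {\em inhomogeneous random graph} (IRG) is built in two stages. Each vertex receives a state, and then two vertices with states $x$ and $y$ are joined with probability $\phi(x,y)$, independently for different pairs \cite{Sod,BJR,Pen18}. Once the states are known, what remains is a random graph with independent edges, whose probabilities may be anything at all. The same description covers bond percolation on an arbitrary finite graph, and the standard model of network reliability. This paper concerns the number $K$ of components of such a graph, and especially the probability that $K=1$.

Erd\H{o}s and R\'enyi \cite{ER} showed that for their model $K-1$ is asymptotically Poisson at the connectivity threshold. Their argument has two steps, which later work has followed. One shows that the number of isolated vertices is nearly Poisson, and then that all the other vertices form a single component. Penrose \cite{Pen18} carried out the first step on an arbitrary state space, for isolated vertices and for components of any fixed order, under homogeneity or smallness conditions on $\phi$. He also asked for corresponding results on connectivity. The second step has always required knowledge of the particular model, and for good reason, since in general it is false. The last components to be absorbed may be large, and may have no predictable shape.

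We show that the Poisson law does not need the second step. If all components are counted together, it holds for {\em every} array of edge probabilities under which any two given vertices are connected with probability near one (Theorem \ref{thPo}). Without even this assumption, we find the order of the variance of $K$ (Theorem \ref{thVar}) and prove a central limit theorem under a necessary and sufficient condition (Theorem \ref{thCLT}). When $\E K$ is bounded, whatever non-Poisson behaviour occurs is reproduced by a graph of bounded order (Theorem \ref{thRed}).

All four theorems rest on Theorem \ref{thExp}, a general result on revealing edges, from which Theorem \ref{thVar} follows at once. Section \ref{secEst} contains some estimates for percolation on a general graph. Theorems \ref{thPo}, \ref{thCLT} and \ref{thRed} are proved in Sections \ref{secPo}, \ref{secCLT} and \ref{secRed}.

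\section{Results on the number of components}

Let $V$ be a finite nonempty set, and let $G$ be a random graph on $V$ in which each pair $\{x,y\}$ is an edge with some probability $p_{xy}\in[0,1]$, independently of all other pairs. We call such a $G$ an {\em edge-independent graph}. Write $K=K(G)$ for its number of components, and $x\leftrightarrow y$ if $x$ and $y$ lie in the same component. Set
\[
\alpha:=\E K-1,\qquad \delta:=\max_{x,y\in V}\Pr[x\nleftrightarrow y].
\]
Let $Z_\alpha$ be Poisson with mean $\alpha$, let $\mathcal N$ be standard normal, and let $d_{TV}$ denote total variation distance. Throughout, $C$ and $c$ are positive {\em absolute} constants, which may change from line to line.

\begin{theo}\label{thPo}
For every edge-independent graph,
\begin{gather}
(1-\delta)\alpha\le\Var K\le(1+C\delta^{1/9})\alpha,\label{varPo}\\
d_{TV}(K-1,Z_\alpha)\le C\delta^{1/9}(1\wedge\alpha).\label{tvPo}
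\end{gather}
In particular, $\big|\Pr[G\text{ is connected}]-\ee^{-\alpha}\big|\le C\delta^{1/9}$.
\end{theo}

Some condition on $\delta$ is needed, and it is not enough to impose it on neighbouring vertices. To see this, take a cycle of length $n$ and delete each edge with probability $\lambda/n$. Neighbours are connected with probability tending to one, but $K-1\tod(Z_\lambda-1)_+$, which is not Poisson. If we then let $\lambda\to0$, both $\alpha$ and $\delta$ are of order $\lambda^2$, while the distance in (\ref{tvPo}) is of order at least $\lambda^3$. So the exponent $1/9$ cannot be raised above $1/2$.

Here are some consequences. Part (b) is a limit law for the longest edge of the minimal spanning tree of a general network with independent exponential edge lengths. Part (c) applies whatever the value of $\delta$.

\begin{coro}\label{cor}
(a) Let $G_n$ be edge-independent graphs, each having a law invariant under a transitive group of permutations of its vertices. If the proportion of vertices in the largest component tends to $1$ in probability, then $d_{TV}(K(G_n)-1,Z_{\alpha_n})\to0$, where $\alpha_n=\E K(G_n)-1$.

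(b) Take a sequence of connected graphs with order tending to infinity, and let their edges appear at independent exponential times with arbitrary positive rates. Let $\alpha_n(t)$ and $\delta_n(t)$ refer to the graph present at time $t$, and let $\tau_n$ be the time at which it becomes connected. If $\delta_n(t_n)\to0$ whenever $\alpha_n(t_n)$ is bounded, then $\alpha_n(\tau_n)$ converges in distribution to a standard exponential variable.

(c) For every edge-independent graph and $\eps\in(0,1)$ there is a set $U$ of at most $1+\alpha/\eps$ vertices such that the number of components disjoint from $U$ is within $C\eps^{1/9}$ of a Poisson variable in total variation.
\end{coro}

The remaining theorems have no hypothesis on $\delta$. Let $G'$ be an independent copy of $G$, and let
\[
D:=\E[K(G)-K(G\cup G')]
\]
be the mean number of components lost on adding it. Clearly $0\le D\le\alpha$.

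\begin{theo}\label{thVar}
For every edge-independent graph, $D\le\Var K\le CD$. In particular, $\Var K\le C\alpha$.
\end{theo}

For comparison, the Efron--Stein inequality gives a bound of order $\alpha\log n$ for the Erd\H{o}s--R\'enyi graph on $n$ vertices at its connectivity threshold.

\begin{theo}\label{thCLT}
Let $G_n$ be any sequence of edge-independent graphs, and set $K_n=K(G_n)$ and $\sigma_n^2=\Var K_n$. Assume $\sigma_n>0$. Then
\[
(K_n-\E K_n)/\sigma_n\tod\mathcal N\quad\text{if and only if}\quad\sigma_n\to\infty.
\]
\end{theo}

\begin{theo}\label{thRed}
Let $G$ be edge-independent and $\eps\in(0,1)$. There exist an edge-independent graph $H$ with at most $C((1+\alpha)/\eps)^{20}$ vertices, and a map $\pi$ from $V$ to the vertex set of $H$, such that $d_{TV}(K(G),K(H))\le\eps$ and
\[
\big|\Pr[x\leftrightarrow y\text{ in }G]-\Pr[\pi x\leftrightarrow\pi y\text{ in }H]\big|\le\eps\quad\text{for all }x,y\in V.
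\]
\end{theo}

For an IRG with random states, as in \cite{Pen18}, these theorems apply conditionally on the states. For instance, with $\alpha$ and $\delta$ computed conditionally, the probability of connectivity is within $C\,\E[\delta^{1/9}]$ of $\E[\ee^{-\alpha}]$. They carry no information when $\phi$ takes only the values $0$ and $1$. Some conditioning is unavoidable. If each of $n$ vertices is a `hub' with probability $1/n$, and a pair is joined exactly when it contains a hub, then $K$ equals $1$ or $n$, each with probability bounded away from zero.

We turn to earlier work. Poisson laws at the connectivity threshold are known for many particular models, such as the percolated cube \cite{ES} and soft random geometric graphs \cite{Pen16}. For graphs generated by a fixed kernel, connectivity and its hitting time are studied in \cite{DF,HV,GKP}. In these works the structure of the model is used to control the components that are not isolated vertices. For arbitrary networks there are bounds on the probability of connectivity \cite{LP,Alon}, bounds on the width of its threshold \cite{Mar,KSV}, and Karger's analysis \cite{Kar} by counting nearly minimum cuts, which is sharp when the minimum cut fails with probability well below $|V|^{-2}$. We know of no previous limit law in this generality.

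Central limit theorems for the number of components are likewise known in particular settings. These include sparse Erd\H{o}s--R\'enyi graphs \cite{Pit}, percolation on $\mathbb Z^d$ \cite{CG,Zha,Pen01}, and the stationary random connection model \cite{LNS}. Theorem \ref{thCLT} needs no symmetry, no bound on degrees, and no assumption about being away from a critical point.

Theorem \ref{thPo} does not say what the small components are. In a given model, comparing $\alpha$ with the mean number of isolated vertices is a separate first-moment problem. It would be interesting to decide whether (\ref{tvPo}) holds with exponent $1/2$, and to find an analogue for $k$-connectivity.

\section{A general result on revealing edges}\label{secExp}

It is convenient to allow parallel edges. We contract edges of probability $1$, discard loops and edges of probability $0$, and replace each edge of probability above $1/2$ by several parallel ones. Thus we may assume that each potential edge $e$ is {\em open} with probability $p_e\in(0,1/2]$. Let $\omega_e$ be the indicator that $e$ is open. The {\em weight} of $e$ is $w_e:=-\log(1-p_e)$, so $p_e\le w_e\le2p_e$. Let $q_e$ be the probability that the ends of $e$ lie in different components, and put
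\[
W:=\sum_ew_e,\qquad R:=\sum_ew_eq_e.
\]
We write $\alpha(H),D(H),W(H),R(H)$ for these quantities in another edge-independent graph $H$. For $S\subset V$, let $b(S)$ be the total weight of the edges with exactly one end in $S$. Sums over $S$ inside an expectation run over components. Thus $\E\sum_Sb(S)=2R$. Set $\Phi:=\sum_S(1-\ee^{-b(S)})$.

The next lemma says that $K$ cannot fall very steeply as the weights increase. It uses the fact that an edge meets at most two components, in the same spirit as \cite{LP,Kar}.

\begin{lemm}\label{lemHaz}
(a) We have $|V|-1\le\alpha+W$ and $D\le\E\Phi\le2D$.

(b) If $W>0$, then $R\le11D\log^4(3+W/D)$.

(c) If $q_e\ge\eta$ for all $e$, where $\eta\in(0,1]$, then $R\le CD\log^4(2/\eta)$ and $W\le CD\eta^{-1}\log^4(2/\eta)$.
\end{lemm}

\begin{proof}
Attach to each edge $e$ an independent Poisson process of rate $w_e$, and let $G_t$ consist of the edges with an arrival by time $t$. Then $G_1$ has the law of $G$, and $G_2$ that of $G\cup G'$. Let $R(t)$ be the mean total weight of the edges whose ends are in different components of $G_t$. This is nonincreasing, with $R(0)=W$ and $R(1)=R$, and $\frac{d}{dt}\E K(G_t)=-R(t)$. Hence $|V|\le\E K+W$. Next, if edges are added to a graph and exactly $j$ of its components receive an edge leading out of them, then the number of components falls by between $j/2$ and $j$. This proves (a).

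For (b), note that $D>0$. For $t\in[0,1]$ put $F(t)=\E[K(G_t)-K(G_2)]$, so $F'=-R(t)$, $F(1)=D$ and $F(0)\le D+W$. Let $\mu(t)=\E\sum_S(1-\ee^{-b(S)})$, the sum being over components of $G_t$. Given $G_t$, a component $S$ receives an outgoing edge by time $2$ with probability at most $2(1-\ee^{-b(S)})$. So $F(t)\le2\mu(t)$. With probability $\ee^{-(1-t)b(S)}(1-\ee^{-b(S)})$, it is still a component at time $1$ and receives an outgoing edge by time $2$. By Jensen's inequality, therefore,
\begin{align*}
D&\ge\frac12\,\E\sum_S(1-\ee^{-b(S)})\ee^{-(1-t)b(S)}\\
&\ge\frac{\mu(t)}2\exp\Big(-\frac{2(1-t)R(t)}{\mu(t)}\Big)
\ge\frac{F(t)}4\exp\Big(-\frac{4(1-t)R(t)}{F(t)}\Big).
\end{align*}
In terms of $u(t):=\log(F(t)/(4D))$, this reads $u\le-4(1-t)u'$. Hence $u(t)(1-t)^{-1/4}$ is nonincreasing on $[0,1)$. Also $u(0)\le\ell:=\log(3+W/D)$. Taking $s=\ell^{-4}$ gives $u(1-s)\le1$, and so
\[
sR\le F(1-s)-F(1)\le4\ee D\le11D.
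\]

For (c) we may assume $W>0$. Since $\eta W\le R$, part (b) shows that $x=W/D$ satisfies $\eta x\le11\log^4(3+x)$. This forces $x\le C\eta^{-2}$, and another use of (b) gives both bounds.
\end{proof}

Suppose that the states of some edges have been revealed. The {\em residual graph} is obtained by contracting the revealed open edges and deleting the revealed closed ones. Given the past, it is edge-independent, and its components correspond to those of $G$. During the following procedure, $q_e$ means the {\em conditional} probability, given the past, that the ends of $e$ lie in different components of $G$.

Choose $k_0\ge0$ such that initially $q_e\ge2^{-k_0}$ for all $e$. For $k=k_0-1,\ldots,0,-1$ in turn, carry out
\begin{quote}
{\em Phase $k$:} as long as some unrevealed edge has $q_e<2^{-k}$, reveal the first such edge in a fixed order.
\end{quote}
Let $H_k$ be the residual graph at the end of phase $k$, and $\F_k$ the information then available. Note that $\F_k$ grows as $k$ {\em decreases}. Phases $k\ge k_0$ are regarded as empty. Every edge of $H_k$ has $q_e\ge2^{-k}$, so $H_k$ has no loops, and $H_{-1}$ has no edges. By Lemma \ref{lemHaz}(c), for $k\ge0$,
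\begin{equation}\label{resid}
R(H_k)\le C(k+1)^4D(H_k),\qquad W(H_k)\le C(k+1)^42^kD(H_k).
\end{equation}
Moreover
\begin{equation}\label{meanD}
\E\alpha(H_k)=\alpha,\qquad\E D(H_k)\le D,
\end{equation}
the latter because $D(H_k)$ measures the effect of adding only part of $G'$.

\begin{theo}\label{thExp}
Let $X$ be a function of the partition of $V$ into components, with values in a Hilbert space, which changes by at most $L$ in norm when two blocks are merged. Let $k\ge-1$. During phase $k$ the martingale $\E[X\mid\mathrm{past}]$ has steps of norm at most $2^{1-k}L$, and the sum of their conditional variances is at most $2^{1-2k}L^2W(H_{k+1})$. Consequently
\begin{equation}\label{lowvar}
\E\big\|\E[X\mid\F_k]-\E X\big\|^2\le CL^2(k+2)^42^{-k}D.
\end{equation}
\end{theo}

\begin{proof}
When $e$ is revealed, the step is $(\omega_e-p_e)d$, where $d$ is the difference between the conditional means of $X$ with $e$ open and with $e$ closed. The state of $e$ matters only if the other edges fail to connect its ends, and this has conditional probability $q_e/(1-p_e)$. Thus $\|d\|\le Lq_e/(1-p_e)\le2Lq_e$, and the conditional variance of the step is at most $2L^2q_e^2w_e$. In phase $k$ we have $q_e<2^{-k}$, and only edges of $H_{k+1}$ are revealed. This gives the first assertion. By (\ref{resid}) and (\ref{meanD}), phase $i$ contributes at most $CL^2(i+2)^42^{-i}D$ to the left side of (\ref{lowvar}). Now sum over $i\ge k$.
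\end{proof}

\begin{proof}[Proof of Theorem \ref{thVar}]
The upper bound is (\ref{lowvar}) with $X=K$ and $k=-1$.

For the lower bound, put the edges in a fixed order. Let $J_e$ be the indicator that the ends of $e$ are not connected in $G-e$, and let $j_e$ be its conditional mean given the edges before $e$. Then
\begin{equation}\label{mart}
K-\E K=\sum_e(p_e-\omega_e)j_e,\qquad\Var K=\sum_ep_e(1-p_e)\E j_e^2.
\end{equation}
Now $\E j_e^2$ is the probability that the ends of $e$ are unconnected, without using $e$, in each of two graphs that agree before $e$ and are independent after $e$. This is at least the probability $r_e$ that they are unconnected in the union of the two graphs, again without $e$. Adding the edges of $G'$ to $G$ in reverse order shows that $D=\sum_ep_e(1-p_e)r_e$.
\end{proof}

Here is how Theorem \ref{thExp} will be used. For large fixed $k$, passing from $G$ to $H_k$ uses up very little of the randomness of $K$. But by (\ref{resid}), the graph $H_k$ has only a bounded amount of weight per component, however large $G$ may be. Estimates that are useless for $G$, because they involve $R$ or $W$, thereby become effective. We prove these estimates next.

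\section{Some estimates for percolation}\label{secEst}

For distinct vertices $a,b,c$, let $\Pr[a|b|c]$ be the probability that they lie in three different components. Let $\Pr[a|bc]$ be the probability that $a$ is connected to neither $b$ nor $c$. Related three-point inequalities were proved by Gladkov \cite{Gla} using decision trees. Our proof uses the relative entropy of an exploration, a device that we take from \cite{DM}.

\begin{lemm}\label{lem3}
For every edge-independent graph,
\[
\Pr[a|b|c]^2\le\Pr[a|bc]\;\Pr[b|ac]\;\Pr[c|ab]^{1/4}.
\]
\end{lemm}

\begin{proof}
Assume $t:=\Pr[a|b|c]>0$, and let $\Q$ be $\Pr$ conditioned on this event. Let $A$ and $B$ be the components of $a$ and $b$, and put $\bar p=\max_ep_e$. The relative entropy of a Bernoulli$(p(1-\theta))$ law with respect to a Bernoulli$(p)$ law lies between $p\theta^2/2$ and $p\theta^2/(1-p)$, for $\theta\in[0,1]$.

Explore the component of $c$. At each step, reveal an unrevealed edge $e$ leading from the part found so far to a vertex $v$ outside it, and stop when there is no such edge. Let $\cH$ be the history before a step, and put
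\[
\theta_A=\Q[v\in A\mid\cH],\qquad\theta_B=\Q[v\in B\mid\cH].
\]
Given $\cH$, the event that $a,b,c$ are in different components and $v\notin A\cup B$ does not depend on the state of $e$. Also, if $e$ is open and $a,b,c$ are in different components, then $v\notin A\cup B$. Hence
\begin{equation}\label{tilt}
\Q[e\text{ open}\mid\cH]=p_e(1-\theta_A-\theta_B).
\end{equation}
The final history determines whether $c$ is connected to $a$ or $b$, and under $\Q$ it is not. So its relative entropy under $\Q$ with respect to $\Pr$ is at least $\log(1/\Pr[c|ab])$. By the chain rule, summing over the steps,
\begin{equation}\label{ent1}
\log\frac1{\Pr[c|ab]}\le\frac2{1-\bar p}\,\mathbb E_{\Q}\sum p_e(\theta_A^2+\theta_B^2).
\end{equation}

Let $\Pr'$ be $\Pr$ conditioned on $a$ being connected to neither $b$ nor $c$. The relative entropy of $\Q$ with respect to $\Pr'$ is $\log(\Pr[a|bc]/t)$. We bound this from below by revealing the set $A$ first and then running the same exploration. Put $\theta=\Q[v\in B\mid\cH,A]$. If $v\in A$, then $e$ is closed under both measures and $\theta=0$. If $v\notin A$, then $e$ is open with conditional probability $p_e$ under $\Pr'$, and with conditional probability $p_e(1-\theta)$ under $\Q$, by the argument for (\ref{tilt}). Since $\mathbb E_{\Q}[\theta\mid\cH]=\theta_B$, the chain rule and Jensen's inequality yield
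\[
\log\frac{\Pr[a|bc]}t\ge\frac12\,\mathbb E_{\Q}\sum p_e\theta^2\ge\frac12\,\mathbb E_{\Q}\sum p_e\theta_B^2.
\]
The same holds with $a$ and $b$ interchanged. Together with (\ref{ent1}), this proves the lemma with exponent $(1-\bar p)/4$ in place of $1/4$. Finally, replacing each edge by many parallel edges makes $\bar p$ as small as we wish without altering any connection probability.
\end{proof}

\begin{lemm}\label{lemPair}
Suppose $o\in V$ and $\Pr[x\nleftrightarrow o]\le\gamma$ for all $x\in V$. Then $\Var K\le\alpha+2\gamma^{1/8}R$.
\end{lemm}

\begin{proof}
For disjoint nonempty sets $S,T\subset V\setminus\{o\}$, let $P(S)$ be the probability that $S$ is a component, and $P(S,T)$ the probability that both are. Let $w(S,T)$ be the total weight of the edges between them. Then $P(S)P(T)=P(S,T)\ee^{-w(S,T)}$. Summing over ordered pairs of such sets,
\begin{align*}
\E[(K-1)(K-2)]-\alpha^2&\le\sum_{S,T}P(S,T)\big(1-\ee^{-w(S,T)}\big)\\
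&\le\sum_{S,T}P(S,T)w(S,T)=2\sum_{e=ab,\ o\notin e}w_e\Pr[a|b|o].
\end{align*}
The left side is $\Var K-\alpha$. For $e=ab$, both $\Pr[a|bo]$ and $\Pr[b|ao]$ are at most $q_e$. So Lemma \ref{lem3} gives $\Pr[a|b|o]\le q_e\gamma^{1/8}$.
\end{proof}

Say that an edge {\em touches} $S\subset V$ if it has at least one end in $S$. The {\em size} $\|S\|$ is the sum of $p_e$ over all edges, open or not, that touch $S$. Part (b) below is a version of the two-arm estimate of Aizenman, Kesten and Newman \cite{AKN}, and we follow the form of the argument given by Hutchcroft \cite{Hut}.

\begin{lemm}\label{lemArm}
Let $M\ge1$.

(a) Fix a configuration and a vertex $x$, and let $S_e$ be the component of $x$ in $G-e$. The sum of $p_e$ over those $e$ that touch $S_e$ and have $\|S_e\|\le M$ is at most $M$.

(b) Let $A_e$ be the event that the ends of $e$ lie in different components of $G-e$, both of size greater than $M$. Then $\sum_ep_e\Pr[A_e]\le CWM^{-1/2}$.
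\end{lemm}

\begin{proof}
(a) Among the edges in question, choose $f$ with $S_f$ maximal under inclusion. If another of them, $e$, did not touch $S_f$, then $S_e$ would strictly contain $S_f$. So they all touch $S_f$, and $\|S_f\|\le M$.

(b) Put $g(S)=1-\ee^{-\|S\|/M}$, and let $h(S)$ be the sum of $p_e-\omega_e$ over the edges touching $S$. Then $\sum_Sg(S)h(S)=\sum_e(p_e-\omega_e)n_e$, where $n_e$ is the sum of $g$ over the components that $e$ touches. If the ends of $e$ are connected in $G-e$, opening $e$ does not change $n_e$. If they lie in different components $S,T$, it lowers $n_e$ by $g(S)+g(T)-g(S\cup T)\ge g(S)g(T)$. Therefore
\[
\sum_ep_e\Pr[A_e]\le C\,\E\sum_Sg(S)|h(S)|.
\]
Let $\Gamma_x$ be the component of $x$, and $a_x=\|\{x\}\|$. We have $\sum_{x\in S}a_x\ge\|S\|$ and $g(S)\le\|S\|/\max(M,\|S\|)$. So
\[
\E\sum_Sg(S)|h(S)|\le\sum_xa_x\,\E\frac{|h(\Gamma_x)|}{\max(M,\|\Gamma_x\|)}.
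\]
Explore $\Gamma_x$ by revealing one at a time the edges touching the part found so far. The partial sums of $p_e-\omega_e$ form a martingale. Stopping it when the revealed $p_e$ sum to more than $r$ gives $\E[|h(\Gamma_x)|{\bf1}\{\|\Gamma_x\|\le r\}]\le\sqrt{r+1}$. Using this for $r=2^iM$, $i\ge0$, we see that each expectation on the right is at most $CM^{-1/2}$. Finally $\sum_xa_x\le2W$.
\end{proof}

\section{Proof of Theorem \ref{thPo} and Corollary \ref{cor}}\label{secPo}

We would like to apply Lemma \ref{lemPair} to a residual graph. Conditioning may, however, leave some vertices poorly connected to the root. We first show that a few extra roots repair this. Fix $o\in V$, and write $\Gamma_z$ for the component of $z$ in $G$.

\begin{prop}\label{propRoot}
For each $m\ge1$ there is an $\F_m$-measurable set $U\subset V$ containing $o$ such that $\E[|U|-1]\le Cm^42^{-m/2}\alpha$ and
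\[
\Pr[\Gamma_z\cap U=\emptyset\mid\F_m]\le\delta+C2^{-m/8}\quad\text{for all }z\in V.
\]
\end{prop}

\begin{proof}
Start from $U=\{o\}$, and enlarge $U$ during the phases $k\ge m$. In phase $k$, let $b_k(S)$ be the total weight of the edges of $H_{k+1}$ with exactly one end in $S$. With $U$ denoting the current set, define
\[
u_z=\Pr[\Gamma_z\cap U=\emptyset\mid\text{past}],\qquad
\ell_z=\E[b_k(\Gamma_z){\bf1}\{\Gamma_z\cap U=\emptyset\}\mid\text{past}].
\]
Each vertex of $H_{k+1}$ is a subset of $V$ on which $u_z$ is constant throughout the phase. Choose a representative from each of these subsets, other than the one containing $o$. We add vertices to $U$ by two rules.
\begin{enumerate}
\item Before each step of phase $k$, as long as some $z$ has $\ell_z>2^{k/2}$, add the first such $z$.
\item At the end of phase $k$, add every representative $z$ for which $u_z$ exceeds its value at the start of the phase by more than $2^{-k/8}$.
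\end{enumerate}
Adding vertices never increases $u_z$, and initially $u_z\le\delta$. So Rule 2 ensures the second assertion. It remains to count the additions in phase $k$.

For $z$ added by Rule 1, put $Y_z=b_k(\Gamma_z){\bf1}\{\Gamma_z\cap U=\emptyset\}$, with $U$ as it stood just before the addition. At that moment the conditional mean of $Y_z$ exceeds $2^{k/2}$. The added vertices with $Y_z\ne0$ lie in different components, so $\sum Y_z\le\sum_Sb_k(S)$. By (\ref{resid}) and (\ref{meanD}), the mean number of additions is at most
\[
2^{1-k/2}\,\E R(H_{k+1})\le Ck^42^{-k/2}\alpha.
\]

For Rule 2, condition on $\F_{k+1}$ and fix a representative $z$. Revealing an edge $e$ changes $u_z$ by a martingale difference $\xi=(p_e-\omega_e)d$. Here $d$ is the conditional probability that $e$ is pivotal for $\{\Gamma_z\cap U=\emptyset\}$. We have $d\le2q_e\le2^{1-k}$, and
\[
(1-p_e)d\le\Pr[\Gamma_z\cap U=\emptyset,\ e\text{ has exactly one end in }\Gamma_z\mid\text{past}].
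\]
So the conditional variance of $\xi$ is at most $2^{1-k}w_e$ times the last probability. Since $U$ only grows, it follows that just before any step, the sum of all the remaining $\xi$ in this phase has conditional variance at most $2^{1-k}\ell_z$. By Rule 1 this is at most $2^{1-k/2}$.

Put $a=2^{-k/4}$. By Kolmogorov's inequality, starting from any stopping time, the partial sums of the $\xi$ rise by more than $2a$ with conditional probability at most $1/2$. They overshoot by at most $2^{1-k}\le2a$. Iterating, the total of the $\xi$ exceeds $4ia$ with probability at most $2^{-i}$, for each integer $i\ge0$. The increase in $u_z$ is at most this total. Hence $z$ is added by Rule 2 with conditional probability at most $C\exp(-c2^{k/8})$.

By Lemma \ref{lemHaz}(a) there are at most $\alpha(H_{k+1})+W(H_{k+1})$ representatives, and this has mean at most $Ck^42^k\alpha$. So Rule 2 adds at most $C2^{-k/2}\alpha$ vertices on average. Summing over $k\ge m$ completes the proof.
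\end{proof}

\begin{proof}[Proof of Theorem \ref{thPo}]
We may assume $\delta>0$. Let $m=\lceil8\log_2(2/\delta)\rceil$, and take $U$ from Proposition \ref{propRoot}. Write $K-1=N+N'$, where $N$ counts the components disjoint from $U$, and $N'+1$ counts those meeting $U$.

Given $\F_m$, the variable $N+1$ is the number of components of the graph obtained from $H_m$ by identifying all of $U$ to a single root. The identification does not increase $R$. So Lemma \ref{lemPair}, with $\gamma=C\delta$, and (\ref{resid}) give
\begin{equation}\label{varN}
\E\Var(N\mid\F_m)\le\E N+C\delta^{1/8}\,\E R(H_m)\le(1+Cm^4\delta^{1/8})\alpha.
\end{equation}

To deal with $N'$, continue the procedure to the end of phase $l:=\lfloor m/10\rfloor$. Given $\F_m$, the first assertion of Theorem \ref{thExp} applies to $N'$ with $L=1$. Summing over the phases $m-1,\ldots,l$ yields
\[
\E\Var\big(\E[N'\mid\F_l]\;\big|\;\F_m\big)\le Cm^42^{-m/10}\alpha.
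\]
Next apply the Efron--Stein inequality in $H_l$. An edge $e$ affects $N'$ only if its ends lie in different components of $H_l-e$, both meeting $U$. Either one of these has size at most $M$, or both are larger. By the two parts of Lemma \ref{lemArm},
\[
\Var(N'\mid\F_l)\le2M(|U|-1)+CW(H_l)M^{-1/2},
\]
where we used that $N'=0$ if $|U|=1$. Take $M=2^{2m/5}$. By Proposition \ref{propRoot} and (\ref{resid}), the right side has mean at most $Cm^42^{-m/10}\alpha$. Altogether,
\begin{equation}\label{varNp}
\E\Var(N'\mid\F_m)\le Cm^42^{-m/10}\alpha\le Cm^4\delta^{4/5}\alpha.
\end{equation}
Also $\Var(\E[K\mid\F_m])\le Cm^42^{-m}\alpha$ by (\ref{lowvar}). Combining this with (\ref{varN}), (\ref{varNp}) and the Cauchy--Schwarz inequality, we find
\[
\Var K\le(1+Cm^4\delta^{1/8})\alpha\le(1+C\delta^{1/9})\alpha.
\]

Now list the vertices as $x_1,x_2,\ldots$. For $i\ge2$, let $I_i$ be the indicator that $x_i$ is connected to no earlier vertex. Then $K-1=\sum_iI_i$ and $\E I_i\le\delta$. The $I_i$ are decreasing functions of the independent variables $\omega_e$. By Harris' inequality, $\Var K\ge\sum_i\Var I_i\ge(1-\delta)\alpha$, which completes (\ref{varPo}). For sums of indicators that are all decreasing, or all increasing, in a family of independent variables, Stein's method gives
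\[
d_{TV}\Big(\sum_iI_i,Z_\alpha\Big)\le(1\wedge\alpha^{-1})\Big(\Var\sum_iI_i-\alpha+2\sum_i(\E I_i)^2\Big);
\]
see \cite[Chapter 2]{BHJ}. Hence (\ref{tvPo}) follows from (\ref{varPo}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By transitivity, all vertices have the same probability of lying in a component with more than half of the vertices. By assumption this probability tends to $1$, so $\delta\to0$.

(b) Let $\beta>0$. The function $\alpha_n$ is continuous and strictly decreasing, so for large $n$ there is a unique $t_n$ with $\alpha_n(t_n)=\beta$. By Theorem \ref{thPo}, $\Pr[\alpha_n(\tau_n)\ge\beta]=\Pr[\tau_n\le t_n]\to\ee^{-\beta}$.

(c) Start from a single vertex. As long as some vertex has probability greater than $\eps$ of being connected to no chosen vertex, choose it. These probabilities sum to at most $\alpha$, so at most $\alpha/\eps$ further vertices are chosen. Identify all the chosen vertices and apply Theorem \ref{thPo}, with $\delta\le2\eps$.
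\end{proof}

\section{Proof of Theorem \ref{thCLT}}\label{secCLT}

We first show that $K$ is always nearly normal on the scale $\sqrt W$. As in \cite{Zha,Pen01}, we use the martingale (\ref{mart}). Lemma \ref{lemArm} takes the place of the ergodic theorem used there.

\begin{lemm}\label{lemCF}
For every edge-independent graph, $|\theta|\le1$ and $M\ge1$,
\[
\big|\E\ee^{i\theta(K-\E K)}-\ee^{-\theta^2\Var K/2}\big|
\le C\ee^{\theta^2W/2}\big(|\theta|^3W+\theta^2WM^{-1/2}+\theta^2MW^{1/2}\big).
\]
\end{lemm}

\begin{proof}
The differences $\xi_e=(p_e-\omega_e)j_e$ in (\ref{mart}) have $|\xi_e|\le1$, and conditional variances $v_e=p_e(1-p_e)j_e^2$. Put $\Xi=\sum_ev_e$, so $\Xi\le W$ and $\E\Xi=\Var K$. Given the earlier edges, $\exp(i\theta\xi_e+\theta^2v_e/2)$ has mean within $C|\theta|^3v_e$ of $1$. By telescoping,
\[
\big|\E\exp\big(i\theta(K-\E K)+\theta^2\Xi/2\big)-1\big|\le C|\theta|^3W\ee^{\theta^2W/2}.
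\]
It therefore suffices to prove
\begin{equation}\label{conc}
\E|\Xi-\E\Xi|\le C(WM^{-1/2}+MW^{1/2}).
\end{equation}

Let $J'_e$ be the indicator that the ends of $e$ lie in different components of $G-e$, at least one of size at most $M$. Define $j'_e$ and $\Xi'$ from $J'_e$ as $j_e$ and $\Xi$ were defined from $J_e$. By Lemma \ref{lemArm}(b),
\[
\E|\Xi-\Xi'|\le2\sum_ep_e\Pr[A_e]\le CWM^{-1/2}.
\]
Fix an edge $f$, and let $\Delta$ denote the change in a quantity when $f$ is switched from closed to open. For $e\ne f$, the change $\Delta J'_e$ vanishes unless $e$ touches a component of $G-e-f$ that has size at most $M$ and contains an end of $f$. By Lemma \ref{lemArm}(a), the variables $X_e:=p_e|\Delta J'_e|$ satisfy $\sum_eX_e\le2M$. Let $Y_e$ be the conditional mean of $X_e$ given the edges before $e$. Then $|\Delta\Xi'|\le2\sum_eY_e$, and
\[
\E\Big(\sum_eY_e\Big)^2\le2\sum_e\E\Big[Y_e\sum_{e'\ge e}Y_{e'}\Big]
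=2\sum_e\E\Big[Y_e\sum_{e'\ge e}X_{e'}\Big]\le8M^2.
\]
The Efron--Stein inequality now gives $\Var\,\Xi'\le CM^2W$, and (\ref{conc}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thCLT}]
The normalized variable lies on a lattice of span $1/\sigma_n$, so a normal limit requires $\sigma_n\to\infty$. Conversely, assume this, and drop the index $n$. Recall that $D\le\sigma^2$. Fix $\theta\ne0$, and for $k\ge0$ put
\[
X=\exp(i\theta(K-\E K)/\sigma),\qquad v_k=\Var(K\mid\F_k)/\sigma^2.
\]
For fixed $k$, the variable $W(H_k)/\sigma^2$ has bounded mean by (\ref{resid}) and (\ref{meanD}). Apply Lemma \ref{lemCF} to $H_k$, with $\theta/\sigma$ in place of $\theta$ and with $M=\sigma^{1/2}$. This shows that, in probability,
\begin{equation}\label{condCF}
\E\big[\exp\big(i\theta(K-\E[K\mid\F_k])/\sigma\big)\;\big|\;\F_k\big]-\ee^{-\theta^2v_k/2}\to0.
\end{equation}
Let $k=k(n)\to\infty$ so slowly that (\ref{condCF}) still holds. Apply (\ref{lowvar}) to $K$, and also to $X$ with $L=|\theta|/\sigma$. We find that $(\E[K\mid\F_k]-\E K)/\sigma$ and $\E[X\mid\F_k]-\E X$ both tend to zero in $L^2$. Hence
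\begin{equation}\label{vk}
\E v_k\to1,\qquad\ee^{-\theta^2v_k/2}-\E X\to0\quad\text{in probability}.
\end{equation}

We claim that $\E v_k^2$ is bounded. The boundary weight of a set in $H_k$ is at most its boundary weight in $G$. So Theorem \ref{thVar} and Lemma \ref{lemHaz}(a), applied to $H_k$, give
\[
\sigma^2v_k\le CD(H_k)\le C\,\E[\Phi\mid\F_k].
\]
Now $\E\Phi\le2D$. Merging two blocks changes $\Phi$ by at most $2$, so $\Var\,\Phi\le CD$ by (\ref{lowvar}). This proves the claim.

Along any subsequence on which $\E X$ converges, (\ref{vk}) shows that $v_k$ converges in probability to a constant. By uniform integrability the constant is $1$. Thus $\E X\to\ee^{-\theta^2/2}$, as required.
\end{proof}

\section{Proof of Theorem \ref{thRed}}\label{secRed}

Put $A=\E K=1+\alpha$. Let $m$ be the least integer such that
\[
\eta:=2^{-m}\le\min(\eta_0,\eps^5,A^{-10}),
\]
where $\eta_0$ is a sufficiently small absolute constant. We show that some realization of $H_m$, with $\pi$ the contraction map, has the stated properties.

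By Doob's inequality, with probability at least $9/10$ we have $\E[K\mid\F_{k+1}]\le10A$ for all $k\ge m$. Whenever this bound holds for a given $k\ge m$, we deduce from (\ref{resid}), Lemma \ref{lemHaz}(a) and $A\le2^{k/10}$ that $W(H_{k+1})\le2^{6k/5}$ and that $H_{k+1}$ has at most $2^{2k}$ vertices. In particular, on this event $H_m$ has at most $2^{2m}\le C(A/\eps)^{20}$ vertices.

We use Freedman's inequality \cite{Fre}. It states that a martingale with steps bounded by $b$, and conditional variances summing to at most $v$, moves by at least $a$ with probability at most $2\exp(-a^2/(2(ab+v)))$. Condition on $\F_{k+1}$, and suppose that $\E[K\mid\F_{k+1}]\le10A$. By Theorem \ref{thExp}, during phase $k$ the martingale $\Pr[x\leftrightarrow y\mid\text{past}]$ satisfies these conditions with $b=2^{1-k}$ and $v=2^{1-4k/5}$. So it moves by $2^{-k/3}$ or more with probability at most $2\exp(-2^{2k/15}/8)$. As $x$ and $y$ vary, there are at most $2^{4k}$ different martingales of this kind in the phase. Summing over them and over $k\ge m$, we see that with probability at least $4/5$, the bound on the order of $H_m$ holds and
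\[
\max_{x,y}\big|\Pr[x\leftrightarrow y\mid\F_m]-\Pr[x\leftrightarrow y]\big|\le\sum_{k\ge m}2^{-k/3}\le5\eta^{1/3}\le\eps.
\]

Finally, let $\nu$ be the law of $K$ and $\nu'$ its conditional law given $\F_m$, both viewed as elements of $\ell^2$. Applying (\ref{lowvar}) to $X=({\bf1}\{K=j\})_{j\ge1}$ gives
\[
\E\|\nu'-\nu\|_2^2\le C(m+2)^4\eta A\le\eta^{4/5}.
\]
So $\|\nu'-\nu\|_2\le4\eta^{2/5}$ with probability at least $15/16$. In that case, with $M=\lceil\eta^{-1/3}\rceil$,
\[
d_{TV}(\nu,\nu')\le\sqrt M\,\|\nu'-\nu\|_2+\Pr[K>M]\le C\eta^{7/30}\le\eta^{1/5}\le\eps.
\]
All of these events occur together with positive probability, which completes the proof.\hfill$\square$

\end{document}
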